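\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\CB{\mathcal{C}_B(\R^n)}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Or{O}

\begin{document}

\title[A short proof of surgery stability]{A short proof of surgery stability
for curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoelzel showed that a curvature condition given by an open, convex,
$\Or(n)$-invariant cone survives surgeries of codimension at least $c\ge3$ as
soon as $S^{c-1}\times\R^{n-c+1}$ satisfies it. He extended this to gluing along
closed submanifolds, and to conditions which need be neither convex nor scale
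invariant. We give a short proof of these results in their full generality.
Instead of bending a hypersurface in stages and then deforming its
cross-section, we define the required cylindrical end by one formula and control
its curvature by one estimate.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of Hoelzel's surgery theorem
for pointwise curvature conditions \cite{Hoelzel}.

A \emph{surgery of codimension $n-l$} on a manifold $M^n$ removes the interior
of an embedded copy of $S^l\times D^{n-l}$ and attaches
$D^{l+1}\times S^{n-l-1}$ in its place. Let $\CB$ be the space of algebraic
curvature operators on $\R^n$ obeying the Bianchi identity. By a \emph{curvature
condition} we mean an open, $\Or(n)$-invariant set $C\subset\CB$. A metric
\emph{satisfies $C$} if its curvature operator, written in any orthonormal basis
of any tangent space, lies in $C$. For $2\le d\le n$ we write
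\[
  S_d:=R_{S^d\times\R^{n-d}}=\pi_{\bigwedge^2\R^d}
\]
for the curvature operator of the product of a unit sphere and a Euclidean
space.

\begin{theoremA}[Hoelzel]
Let $3\le c\le n$, and let the curvature condition $C$ be a convex cone
containing $S_{c-1}$. If $M^n$ has a metric satisfying $C$, then so does the
result of any surgery on $M$ of codimension at least $c$.
\end{theoremA}

Several cases were known earlier, among them the following.
\begin{enumerate}
\item \emph{Positive scalar curvature.} Here $c=3$, and the theorem is due to
Gromov and Lawson \cite{GL} and to Schoen and Yau \cite{SY}.
\item \emph{Positive isotropic curvature.} Here $c=n$, which gives the connected
sum theorem of Micallef and Wang \cite{MW}.
\item \emph{Positive $p$-curvature.} Here $c=p+3$, a case settled by Labbi
\cite{Labbi}.
\end{enumerate}

The general form of the theorem asks less of $C$. Following \cite{Hoelzel}, we
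say that $C$ satisfies an \emph{inner cone condition} with respect to $S\neq0$
if there is a continuous function $\rho:C\to(0,\infty)$ such that for each
$R\in C$ we have $R+C_{\rho(R)}\subset C$, where $C_{\rho(R)}$ is some open,
convex, $\Or(n)$-invariant cone containing the ball of radius $\rho(R)$ about
$S$.

\begin{theoremB}[Hoelzel]
Let $0\le l\le k\le n-3$, and assume that the curvature condition $C$ satisfies
an inner cone condition with respect to $S_{n-k-1}$. For $i=1,2$ let $N_i^l$ be
a closed submanifold of a Riemannian manifold $M_i^n$ satisfying $C$, and let
$\phi:\nu N_1\to\nu N_2$ be an isomorphism of normal bundles. Then
$M_1\#_\phi M_2$ has a metric satisfying $C$.
\end{theoremB}

Closed means compact and without boundary. We take $\phi$ to be fibrewise
isometric, since polar decomposition deforms any isomorphism into such a one.
The manifold $M_1\#_\phi M_2$ is obtained by deleting the open
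$b$-neighbourhoods of $N_1$ and $N_2$, for small $b>0$, and identifying
$\exp(b\xi)$ with $\exp(b\,\phi\xi)$ for all unit vectors $\xi\in\nu N_1$.

Both theorems reduce to giving $M\setminus N$ a cylindrical end with a
prescribed cross-section. Hoelzel does this by the method of \cite{GL}, in three
steps with separate estimates. A hypersurface in $M\times\R$ is first bent by a
small angle. The angle is then raised inductively to $\pi/2$. Finally the
cross-section is deformed into the prescribed one. Korda\ss\ \cite{Kordass}
extends this construction to families. For scalar curvature, Rosenberg and Stolz
\cite{RS} and Ebert and Frenck \cite{EF} obtain the main bend from a
differential equation, while the initial bend and the deformation of the
cross-section remain. See also \cite[\S1.3]{Gromov}.

We replace the three steps by a formula. In polar coordinates about $N$, write
the given metric as $dr^2+g_r$ and the model metric on the normal bundle as
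$dr^2+h_r$. Fix a smooth function $v(t)\in[0,1)$ which vanishes for $t\le0$ and
equals $1-e^{-t}$ for $t\ge1$. The end is
\[
  L^2r^2\,dt^2+v\,g_r+(1-v)\,h_r,
  \qquad r=\eps\exp\Bigl(L\int_0^t v\Bigr).
\]
For $t\le0$ this is exactly the desired cylinder. The point is that $v$ is both
the rate at which the radius grows with arc length and the weight of the
interpolation between the two metrics. As a result, all error terms in the
curvature carry a factor $1-v$, and for large $L$ and small $r$ the good term,
of size $(1-v^2)/r^2$, absorbs all of them, uniformly in $\eps$. As $\eps\to0$
the metric converges to the given one on a fixed annulus, where a fixed cut-off
function joins the two.

The good term is the one found by Gromov and Lawson: for $h=g$ the formula
describes a hypersurface of their type, with bending angle $\arccos v$. Its use
together with the inner cone condition is Hoelzel's. A stretched logarithmic
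radial variable is used for conformal connected sums in \cite{MW} and
\cite[\S6]{Hoelzel}. Explicit necks which interpolate between two metrics and
degenerate as $\eps\to0$ are familiar from gluing constructions for constant
scalar curvature, such as Mazzieri's \cite{Mazzieri}. Our contribution is the
formula above and the resulting proof, which needs only the Gauss lemma and the
standard equations for a family of parallel hypersurfaces.

Section~\ref{sec:proof} contains the proofs of Theorems A and B, and
Section~\ref{sec:equivariant} records the equivariant version. We do not revisit
the bordism applications or the conformally flat variant in \cite{Hoelzel}.

\section{Proofs of Theorems A and B}\label{sec:proof}

Let $E\to N$ be a Euclidean vector bundle with norm function $r$ and unit sphere
bundle $\Sigma$. We identify $E\setminus N$ with $(0,\infty)\times\Sigma$. A
metric on $N$ and a metric connection on $E$ determine a \emph{connection
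metric} $h$ on the total space: the horizontal and vertical spaces are
orthogonal and carry the metrics of the base and of the fibre. Since the
horizontal spaces are tangent to the level sets of $r$, we have $h=dr^2+h_r$.
Here $(\Sigma,h_r)$ is the sphere bundle of radius $r$ with its induced metric.

We shall prove the following form of \cite[Theorem 2.1]{Hoelzel}.

\begin{theorem}\label{thm:end}
Let $C$, $k$, $l$ be as in Theorem B, let $(M^n,g)$ satisfy $C$, and let
$N^l\subset M$ be a closed submanifold. Let $h$ be a connection metric on a
Euclidean vector bundle $E\to N$, and let $\iota:E\to\nu N$ be a fibrewise
isometric isomorphism. Given $\overline r>0$, for every sufficiently small
$\eps>0$ there is a metric $g_D$ on $D=M\setminus N$ such that:
\begin{enumerate}
\item $g_D$ satisfies $C$.
\item $g_D=g$ outside the $\overline r$-neighbourhood of $N$.
\item In the polar coordinates $(r,\xi)\mapsto\exp(r\,\iota\xi)$ we have
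$g_D=d\sigma^2+h_\eps$ on $(0,a)\times\Sigma$, for some $a>0$ and some
decreasing diffeomorphism $\sigma:(0,a)\to(0,\infty)$.
\end{enumerate}
In particular, $g_D$ is complete if $g$ is.
\end{theorem}

Any two bundle metrics on $\nu N$ are related by an automorphism, so $E$ may be
$\nu N$ with an arbitrary bundle metric. The inner cone condition enters only
through the next statement, whose proof is a finite version of the averaging in
\cite[Proposition 2.2]{Hoelzel}.

\begin{proposition}\label{prop:cone}
Let $C$ satisfy an inner cone condition with respect to $S_d$, let
$2\le d\le m\le n$, and let $K\subset C$ be compact. Then there is $\delta>0$
such that $R+\mu(S_m+T)\in C$ whenever $R\in K$, $\mu>0$ and $\norm T<\delta$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the interior of $\bigcap_{R\in K}C_{\rho(R)}$. It is an open,
convex, invariant cone with $K+\Gamma\subset C$, and it contains $S_d$ because
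$\min_K\rho>0$. In the identity
\begin{equation}\label{eq:sum}
  \sum_{I\subset\{1,\dots,m\},\ |I|=d}\pi_{\bigwedge^2\R^I}
  =\binom{m-2}{d-2}S_m
\end{equation}
each summand lies in the $\Or(n)$-orbit of $S_d$. Hence $\Gamma$ contains $S_m$,
and with it a ball about $S_m$.
\end{proof}

\begin{proof}[Proof of Theorems A and B, assuming Theorem \ref{thm:end}]
For Theorem B, identify $N_2$ with $N_1$ by means of $\phi$ and choose a
connection metric $h$ on $E=\nu N_1$. Apply Theorem~\ref{thm:end} to $M_1$ with
$\iota=\mathrm{id}$ and to $M_2$ with $\iota=\phi$, using the same $\eps$. For
small $b$, deleting $\{r<b\}$ leaves two manifolds with product collars over
$(\Sigma,h_\eps)$. The gluing map is the identity of $\Sigma$, so the metrics
fit together smoothly on $M_1\#_\phi M_2$.

In Theorem A we have $C+C\subset C$, so the inner cone condition with respect to
$S_{c-1}$ holds with $C_\rho=C$. By \eqref{eq:sum} we have $S_n\in C$, that is,
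the round sphere $S^n$ satisfies $C$. The complement of a tube about a great
sphere $S^l\subset S^n$ is $D^{l+1}\times S^{n-l-1}$. Thus a surgery of
codimension $n-l\ge c$ produces $M\#_\phi S^n$, where $\phi$ is given by the
framing of the surgery sphere, and Theorem B applies with $k=n-c$.
\end{proof}

It remains to prove Theorem~\ref{thm:end}.

\subsection{Setup and curvature equations}

We regard curvature operators as $4$-tensors, with $R(X,Y,Y,X)$ the sectional
curvature of an orthonormal pair. For a symmetric bilinear form $B$ put
\[
  (B\wedge B)(X,Y,Z,W)=B(X,W)B(Y,Z)-B(X,Z)B(Y,W).
\]
Consider a metric $ds^2+\gamma_s$ on the product of an interval with $\Sigma$.
The slices have second fundamental form $B=\frac12\partial_s\gamma_s$, and the
curvature tensor is determined by the Gauss, Codazzi and Riccati equations (see
for instance \cite[Proposition 4.1]{BGM}):
\begin{equation}\label{eq:GCR}
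\begin{aligned}
  R(X,Y,Z,W)&=(R_{\gamma_s}-B\wedge B)(X,Y,Z,W),\\
  R(X,Y,\partial_s,Z)&=(\nabla_XB)(Y,Z)-(\nabla_YB)(X,Z),\\
  R(X,\partial_s,\partial_s,Y)&=(B^2-\partial_sB)(X,Y).
\end{aligned}
\end{equation}
Here $X,Y,Z,W$ are tangent to $\Sigma$, and $\nabla$ and $B^2$ are formed with
$\gamma_s$.

Decrease $\overline r$ so that $\overline r\le1$ and $\exp\circ\,\iota$
identifies the compact disc bundle $U=\{r\le\overline r\}\subset E$ with the
closed $\overline r$-neighbourhood of $N$. By the Gauss lemma, $g=dr^2+g_r$.
Hence the smooth metrics
\[
  g^\lambda=\lambda g+(1-\lambda)h,\qquad 0\le\lambda\le1,
\]
on $U$ all have the form $dr^2+g^\lambda_r$ away from $N$. Put
\[
  A=\tfrac12\partial_r g^\lambda_r,\qquad
  Q=\tfrac12\partial_\lambda g^\lambda_r=\tfrac12(g_r-h_r),\qquad m=n-l-1 .
\]
Tensors on the slice of radius $r$ are measured with $g_r^\lambda$. The choice
of $\lambda$ does not matter, as the $g^\lambda$ are uniformly equivalent on
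$U$. The constants in $O(\cdot)$ depend only on $g|_U$, $h|_U$ and the function
$v$ fixed below.

\begin{lemma}\label{lem:tube}
With respect to $g^\lambda_r$, the form $rA$ has $m$ eigenvalues $1+O(r)$ and
$l$ eigenvalues $O(r)$. Moreover,
\[
  A=O(r^{-1}),\qquad \partial_\lambda A=\partial_rQ=O(r^{-1}),\qquad
  Q=O(1),\qquad\nabla Q=O(1).
\]
\end{lemma}

\begin{proof}
The $g^\lambda$-gradient of the smooth function $r^2/2$ is $r\partial_r$, which
equals $\sum_j y^j\partial/\partial y^j$ in linear fibre coordinates. This field
vanishes on $N$, so its covariant derivative there is its coordinate Jacobian.
Thus along $N$ the Hessian of $r^2/2$ has the eigenvalues $1$ and $0$, with
multiplicities $m+1$ and $l$. The Hessian is smooth on $U\times[0,1]$, so its
ordered eigenvalues are Lipschitz functions. Away from $N$ it equals $dr^2+rA$.
Discarding the eigenvalue $1$ of $\partial_r$ gives the first claim.

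It follows that $A=O(r^{-1})$, and hence that
$\partial_\lambda A=\partial_rQ=A|_{\lambda=1}-A|_{\lambda=0}=O(r^{-1})$.
Finally, $Q$ is the restriction to a slice of the smooth tensor $\frac12(g-h)$
on $U$. This tensor annihilates the normal $\partial_r$, so $\nabla Q$ is the
restriction of its ambient covariant derivative. Both are bounded on $U$.
\end{proof}

\subsection{Construction of the end}

Fix a smooth function $v:\R\to[0,1)$ with $v(t)=0$ for $t\le0$ and
$v(t)=1-e^{-t}$ for $t\ge1$. Its derivatives satisfy
\begin{equation}\label{eq:v}
  |\dot v|+|\ddot v|=O(1-v),
\end{equation}
by compactness on $[0,1]$ and by inspection elsewhere. For $L\ge1$ and
$0<\eps<\overline r$ define
\begin{equation}\label{eq:metric}
  r(t)=\eps\exp\Bigl(L\int_0^tv(\tau)\,d\tau\Bigr),\qquad
  \hat g=L^2r(t)^2\,dt^2+g^{v(t)}_{r(t)} .
\end{equation}
Then $\hat g$ is a smooth metric on $\{t: r(t)\le\overline r\}\times\Sigma$. For
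$t\le0$ it is the cylinder $L^2\eps^2dt^2+h_\eps$.

Let $K\subset C$ be the compact set of curvature operators of $g$, taken in all
orthonormal bases at all points of $U$.

\begin{proposition}\label{prop:curv}
There is a constant $\Lambda$, independent of $L$ and $\eps$, such that at each
point the curvature operator of $\hat g$ in a suitable orthonormal basis is
\[
  \hat R=R_0+\frac{1-v^2}{r^2}\,(S_m+T),\qquad\text{where }R_0\in K
  \text{ and }\norm T\le\Lambda\Bigl(r+\frac1L\Bigr).
\]
\end{proposition}

\begin{proof}
Let primes denote derivatives with respect to the arc length $s$, given by
$ds=Lr\,dt$, and put $\eta=(1-v)/(Lr^2)\le r^{-2}$. By \eqref{eq:v} and
\eqref{eq:metric},
\begin{equation}\label{eq:derivatives}
  r'=v,\qquad v'=\frac{\dot v}{Lr}=O(r\eta),\qquad
  v''=\frac{\ddot v}{L^2r^2}-\frac{v\dot v}{Lr^2}=O(\eta).
\end{equation}
Let $B$ be the second fundamental form of the slices of $\hat g$. With $A$ and
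$Q$ evaluated at $(r,\lambda)=(r(t),v(t))$, the chain rule and
Lemma~\ref{lem:tube} give
\begin{align*}
  B&=vA+v'Q=vA+O(r\eta),\\
  \nabla B&=v\nabla A+v'\nabla Q=v\nabla A+O(\eta),\\
  B'&=v^2\partial_rA+v'A+2vv'\partial_rQ+v''Q=v^2\partial_rA+O(\eta).
\end{align*}
Since $A$ and $r\eta$ are $O(r^{-1})$, the first line yields
$B\wedge B=v^2A\wedge A+O(\eta)$ and $B^2=v^2A^2+O(\eta)$.

Now fix $t$, and let $R^\lambda$ be the curvature tensor of $g^\lambda$ for the
\emph{constant} $\lambda=v(t)$. The slice of $\hat g$ at $t$ and the slice of
$g^\lambda$ at $r(t)$ carry the same metric. We identify the ambient tangent
spaces along them isometrically by matching $\partial_s$ with $\partial_r$.
Applying \eqref{eq:GCR} to both metrics, we find
\begin{align*}
  \hat R(X,Y,Z,W)&=\bigl(R^\lambda+(1-v^2)A\wedge A\bigr)(X,Y,Z,W)+O(\eta),\\
  \hat R(X,Y,\partial_s,Z)&=v\,R^\lambda(X,Y,\partial_r,Z)+O(\eta),\\
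  \hat R(X,\partial_s,\partial_s,Y)
     &=v^2R^\lambda(X,\partial_r,\partial_r,Y)+O(\eta)
\end{align*}
for unit vectors $X,Y,Z,W$ tangent to the slice. Extend $A$ by zero in the
normal direction. As $R^\lambda=O(1)$, the three equations combine to
\begin{equation}\label{eq:compare}
  \hat R=R^\lambda+(1-v^2)A\wedge A+O(1-v)+O(\eta).
\end{equation}

By Lemma~\ref{lem:tube} we have $A\wedge A=r^{-2}(S_m+O(r))$ in a suitably
ordered $g^\lambda$-orthonormal eigenbasis of $A$. Next,
$g^\lambda-g=(1-\lambda)(h-g)$ is $O(1-v)$ in $C^2(U)$. Hence the curvature
tensors of $g^\lambda$ and $g$ differ by $O(1-v)$, and the Gram--Schmidt process
moves our basis by $O(1-v)$ to a $g$-orthonormal one. In our basis, therefore,
$R^\lambda=R_0+O(1-v)$ for some $R_0\in K$. Substitute both expressions into
\eqref{eq:compare}. Since $0<1-v\le1-v^2$, we obtain the asserted formula with
$T=O(r)+O(r^2)+O(1/L)$.
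\end{proof}

\subsection{Attaching the end}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Take $\delta$ from Proposition~\ref{prop:cone}, with $d=n-k-1\le m$. Fix
$r_0\in(0,\overline r)$ and $L\ge1$ such that $\Lambda(r_0+1/L)<\delta$. By
Proposition~\ref{prop:curv}, the metric $\hat g$ satisfies $C$ wherever
$r(t)\le r_0$, for every $\eps$.

Let $\eps<e^{-L}r_0/2$, and consider the region $r_0/2\le r(t)\le r_0$. There we
have $t>1$, because $r(t)\le\eps e^{Lt}$ for $t\ge0$. So $r$ can serve as a
coordinate in place of $t$. This identifies the region with the fixed annulus
$\Omega=\{r_0/2\le r\le r_0\}\subset M$, on which
\[
  \hat g=v^{-2}dr^2+v\,g_r+(1-v)\,h_r,\qquad
  1-v=e^{-t}\le(2\eps/r_0)^{1/L}.
\]
As $\eps\to0$, the function $1-v$ tends to zero uniformly on $\Omega$. So do its
first two $r$-derivatives, by \eqref{eq:derivatives} and $d/dr=v^{-1}d/ds$. Thus
$\hat g\to g$ in $C^2(\Omega)$.

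Define $t_0$ by $r(t_0)=r_0$, and choose a diffeomorphism
$\psi:(-\infty,t_0]\to(0,r_0]$ with $\psi(t)=r(t)$ whenever $r(t)\ge r_0/2$. The
map $(t,\xi)\mapsto(\psi(t),\xi)$ extends the identification just made, and
turns $\hat g$ into a metric on $\{0<r\le r_0\}\subset M$. Fix a smooth cut-off
function $\chi=\chi(r)\in[0,1]$, independent of $\eps$, which equals $1$ on
$\{r\le r_0/2\}$ and is supported in $\{r<r_0\}$. Set
\[
  g_D=\chi\,\hat g+(1-\chi)\,g .
\]
Outside $\Omega$ this metric agrees locally with $\hat g$ or with $g$, so it
satisfies $C$ there. On the compact set $\Omega$ it converges to $g$ in $C^2$ as
$\eps\to0$. Since $C$ is open, (1) holds for all small $\eps$. Property (2) is
clear, and (3) holds with $a=\psi(0)$ and $\sigma=-L\eps\,\psi^{-1}$.
\end{proof}

\section{Equivariant surgery}\label{sec:equivariant}

The construction respects symmetries, so it also gives
\cite[Theorem 5.1]{Hoelzel}.

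\begin{theorem}
In the situation of Theorem B, let a compact Lie group $G$ act by isometries on
$M_1$ and $M_2$, preserving $N_1$ and $N_2$, and let $\phi$ be equivariant. Then
$M_1\#_\phi M_2$ has a $G$-invariant metric satisfying $C$.
\end{theorem}

\begin{proof}
Suppose that in Theorem~\ref{thm:end} the metrics $g$ and $h$ are invariant and
$\iota$ is equivariant. In polar coordinates $G$ then acts on the factor
$\Sigma$ alone and preserves every $g_r$ and $h_r$. Since $v$, $\psi$ and $\chi$
are functions of the radial variable only, $g_D$ is invariant. In the proof of
Theorem B it therefore suffices to choose $h$ invariant. The connection metric
given by the induced metric of $N_1$ and the normal connection of
$N_1\subset M_1$ is such a choice.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM} C.~B\"ar, P.~Gauduchon and A.~Moroianu, \emph{Generalized
cylinders in semi-Riemannian and spin geometry}, Math. Z. \textbf{249} (2005),
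545--580.

\bibitem{EF} J.~Ebert and G.~Frenck, \emph{The Gromov--Lawson--Chernysh surgery
theorem}, Bol. Soc. Mat. Mex. \textbf{27} (2021); arXiv:1807.06311.

\bibitem{Gromov} M.~Gromov, \emph{Four lectures on scalar curvature},
arXiv:1908.10612.

\bibitem{GL} M.~Gromov and H.~B. Lawson, Jr., \emph{The classification of simply
connected manifolds of positive scalar curvature}, Ann. of Math. (2)
\textbf{111} (1980), 423--434.

\bibitem{Hoelzel} S.~Hoelzel, \emph{Surgery stable curvature conditions}, Math.
Ann. \textbf{365} (2016), 13--47. Statement numbers refer to arXiv:1303.6531.

\bibitem{Kordass} J.-B. Korda\ss, \emph{On the space of riemannian metrics
satisfying surgery stable curvature conditions}, arXiv:1808.00581.

\bibitem{Labbi} M.-L. Labbi, \emph{Stability of the $p$-curvature positivity
under surgeries and manifolds with positive Einstein tensor}, Ann. Global Anal.
Geom. \textbf{15} (1997), 299--312.

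\bibitem{Mazzieri} L.~Mazzieri, \emph{Generalized connected sum construction for
constant scalar curvature metrics}, arXiv:math/0602471.

\bibitem{MW} M.~J. Micallef and M.~Y. Wang, \emph{Metrics with nonnegative
isotropic curvature}, Duke Math. J. \textbf{72} (1993), 649--672.

\bibitem{RS} J.~Rosenberg and S.~Stolz, \emph{Metrics of positive scalar
curvature and connections with surgery}, Surveys on surgery theory, Vol.~2, Ann.
of Math. Stud. \textbf{149}, Princeton Univ. Press, 2001, 353--386.

\bibitem{SY} R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds with
positive scalar curvature}, Manuscripta Math. \textbf{28} (1979), 159--183.

\end{thebibliography}

\end{document}
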